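# Hyperbolic root systems of rank three: all reflective lattices of hyperbolic type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikulin classified the *elementary* hyperbolic lattices of rank three that are reflective of hyperbolic type. We remove the hypothesis "elementary". There are exactly 7399 primitive lattices of hyperbolic type, of which 654 are elementary, and there are none of parabolic type. The proof rests on a formula for the Euler characteristic of $O^+(S)/W(S)$ that involves only Legendre symbols and 2-adic invariants.

## Introduction

Let $S$ be an integral lattice of signature $(1,2)$ and $W(S)$ its reflection group. Let $\mathcal M$ be a fundamental polygon of $W(S)$ and $A(\mathcal M)\cong O^+(S)/W(S)$ its symmetry group. The lattice is *reflective* if some non-zero $\rho\in S$ has finite $A(\mathcal M)$-orbit. Its type is *elliptic* if one can take $\rho^2>0$. Failing that, it is *parabolic* if one can take $\rho^2=0$, and *hyperbolic* otherwise.

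Nikulin [N1–N3] found the reflective lattices whose discriminant group has square-free exponent, the *elementary* ones. For hyperbolic type this is [N3, Theorems 7.1–7.3]. The general case is left open after Theorem 7.4 there. Gritsenko and Nikulin [GN] settled the series $U\oplus\langle-2k\rangle$, where $U$ is the hyperbolic plane. Allcock [A] removed the elementary hypothesis for elliptic type and found 8595 lattices. Here we remove it for the other two types, which completes the classification of reflective lattices of rank three.

We take Nikulin's list as the starting point, but we do not use narrow parts of polygons or Vinberg's algorithm. We count the vertices of $\mathcal M/A(\mathcal M)$ prime by prime and compare them with its area. The ingredients are classical: the Gauss–Bonnet formula, Siegel's mass formula and Eichler's theory of spinor genera. The count of vertices is akin to the count of ambiguous binary forms in [N2, Sect. 3].

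The last step is a finite enumeration, carried out by hand from formula (2.2). It also produces the elliptic lattices, and their number agrees with Allcock's, which is not used in the proof.

## 1. Classification of the lattices of hyperbolic type: formulations

### 1.1. Local symbols

Multiplying the form by its determinant, we regard $S$ as a lattice in a rational space $V$ whose determinant is a square. Primitive integral lattices correspond to such lattices up to scalars. A genus is then a choice of a similarity class of $S_p=S\otimes\mathbb Z_p$ for each $p$, with almost all $S_p$ unimodular and an even number of them anisotropic.

Replacing $S_p$ by its dual does not change $O(S)$. **Every symbol below stands for a local lattice and for its dual.**

A diagonal lattice $\langle a_1,a_2,a_3\rangle$ with valuations $s,\ s+i,\ s+i+j$ has *shape* $(i,j)$ and *classes* $n_l=a_l$ modulo squares. Here $n_1n_2n_3=1$.

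For odd $p$, with $u$ a non-residue, we use the following symbols.

* $(p^k)^\varepsilon$, such as $5^+$ or $9^-$, has shape $(0,k)$ and $\left(\frac{-n_3}p\right)=\varepsilon$.
* $pA_j$ and $pB_j$ have shape $(1,j)$ and unordered classes $\{1,p,p\}$ and $\{1,up,up\}$ respectively.
* $pC_j$ and $pD_j$ have shape $(1,j)$ and classes $\{u,p,up\}$, with $n_3=p$ and $n_3=up$ respectively.
* $3E,3F,3G$ have shape $(2,2)$ and classes $(1,1,1)$, $(2,1,2)$, $(1,2,2)$.

The index $j=1$ is omitted, and $pD$ is the dual of $pC$. The lattice $3C$ has the same invariants as $3^+$, and **the symbol $3^+$ includes it**. Thus $3^+$ stands for four lattices, each of $pA,pB,3E,3F$ for one, and every other symbol for two. The *odd part* of $S$ is the product of its symbols at odd primes. The empty product is written $1$.

For $p=2$ the square classes are $1,3,5,7,2,6,10,14$. Up to similarity and duality, $S_2$ is one of
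$$U_k=U\oplus\langle2^k\rangle,\qquad V_k=\begin{pmatrix}2&1\\1&2\end{pmatrix}\oplus\langle2^k\rangle,\qquad L_{ij}(n_1,n_3),$$
where $L_{ij}$ is diagonal of shape $(i,j)$ with $i\le j$ and $j\geq1$. For the isometries between these lattices see [CS1, Ch. 15]. Table 1 collects the lattices we need into numbered *families*. There $ij(n_1,n_3)$ means $L_{ij}(n_1,n_3)$, and $N$ is the number of lattices in the family, duals included.

### 1.2. Results

**Basic Theorem 1.1.** *Up to isomorphism there are exactly 7399 primitive hyperbolic lattices of rank three that are reflective of hyperbolic type. Their genera are the pairs (odd part, family) marked h in Tables 2 and 3.*

*Each of these genera has one class, with the following exceptions. A genus marked † has two classes, both of hyperbolic type. A genus marked \* has two classes, and only one is reflective. It is specified in Sect. 4.2.*

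*Exactly 1456 of the 7399 lattices represent zero.*

**Theorem 1.2.** *No hyperbolic lattice of rank three is reflective of parabolic type.*

The tables give the following sharp bounds.

**Corollary 1.3.** *Let $S$ be primitive of rank three and of hyperbolic type. The exponent of $S^*/S$ divides $2^{10}3^45^37^2\,m$, where $m$ is square-free and prime to 210, and each of the four prime powers is attained. The primes that occur in the determinants are exactly those up to 71, other than 67.*

*Idea of proof.* The type of $S$ is governed by the sign of the Euler characteristic $\chi$ of $A(\mathcal M)$, and hyperbolic type requires $\chi=0$. The sum of $24\chi$ over a genus is an explicit integer $E$, computed from the columns $w,m,v,X,q,t,c$ of the tables (Sects. 2 and 3). We evaluate $E$ while descending from the elementary lattices through equivariant sublattices, and stop whenever $\chi<0$.

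In the tables, $m$ and $X$ are vectors written as strings of entries. An entry such as q2 means $q=2$. Omitted values of $q,t,c$ are zero. The letters e and h mean elliptic and hyperbolic type. The marks † and \* have the analogous meaning for elliptic entries.

**Table 1a. Families anisotropic over $\mathbb Q_2$.**

```
No  lattices                          N   w  m
 1  V0, V2                            3   1  1111111  q1 t1
 2  01(2,1) 02(1,1) 03(2,1)(6,5)      8   3  3311111  q1
 3  V4                                2   4  0000220  t1
 4  03(2,3) 11(2,2) 12(1,2)(3,6)
    13(2,2)(10,10)(2,6)(10,14)       15   6  0022222
 5  04(1,1)                           2   6  6622000  q2
 6  04(1,5)                           2   6  6600002
 7  05(2,1)                           2  12  6244000  q2
 8  05(6,5)                           2  12  0400004
 9  14(1,2)(1,10) 23(2,1)(2,3)        8  12  0044220
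10  14(3,6)(3,14) 23(6,3)(6,5)        8  12  0000224
11  22(1,1)                           1  12  (12)(12)00000
12  33(2,2)                           1  12  0040400
13  33(10,10)                         1  12  0004040
14  33(2,6)                           2  12  0040202
15  33(10,14)                         2  12  0004022
16  33(6,14)                          2  12  0000222
17  V6                                2  16  0000220  t1
18  05(2,3)                           2  24  0000440
19  06(1,1)                           2  24  (12)422000  q2
20  06(1,5)                           2  24  0800002
21  15(2,2)                           2  24  0080400
22  15(10,10)                         2  24  0008040
23  15(2,6)                           2  24  0000404
24  15(10,14)                         2  24  0000044
25  24(1,1)(1,5)                      4  24  (12)(12)00000
26  34(1,10)                          2  24  0044020
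27  34(3,10)                          2  24  0004220
28  34(3,6)(3,14)                     4  24  0000222
29  34(5,6)                           2  24  0000204
30  34(5,14)                          2  24  0000024
31  16(1,10)                          2  48  0008040
32  16(3,14)                          2  48  0000044
33  25(6,5)                           2  48  0000008
```

**Table 1b. Families isotropic over $\mathbb Q_2$.**

```
No  lattices                          N   w  m
 1  U1, V3                            4   2  22200000  c1 t1
 2  U0, U2, 01(6,1) 02(3,1)
    03(6,1)(2,5)                     11   3  11111111  c1 q1
 3  U3, 02(1,3)                       4   6  22200000  c2
 4  03(2,7) 11(6,6) 12(1,6)(5,2)
    13(6,6)(14,14)(10,2)(2,10)       15   6  00022222  c1
 5  04(3,1)                           2   6  22222000  c1 q2
 6  04(3,5)                           2   6  22200200  c1
 7  V5                                2   8  40200000  c1 t1
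 8  U4                                2  12  00000022  c2
 9  04(1,3)(1,7) 22(3,3)(1,3)         7  12  44400000  c2
10  05(6,1)                           2  12  22044000  c1 q2
11  05(2,5)                           2  12  00200400  c1
12  14(1,6)(1,14) 23(6,1)(6,7)        8  12  00044022  c1
13  14(5,2)(5,10) 23(2,5)(2,7)        8  12  00000422  c1
14  33(6,6)                           1  12  00040004  c2
15  33(14,14)                         1  12  00004040  c2
16  33(2,10)                          2  12  00000222  c2
17  33(2,14)                          2  12  00004220  c1
18  33(6,10)                          2  12  00040202  c1
19  U5                                2  24  04200000  c3
20  05(2,7)                           2  24  00000044  c2
21  06(3,1)                           2  24  44022000  c2 q2
22  06(3,5)                           2  24  00400200  c2
23  15(6,6)                           2  24  00080004  c2
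24  15(14,14)                         2  24  00008040  c2
25  15(10,2)                          2  24  00000440  c2
26  15(2,10)                          2  24  00000404  c2
27  24(3,1)(3,5)(1,3)(1,7)            8  24  44400000  c3
28  24(3,3)(3,7)                      4  24  44400000  c2
29  34(1,6)                           2  24  00044002  c1
30  34(1,14)                          2  24  00044020  c1
31  34(7,6)                           2  24  00040022  c1
32  34(7,14)                          2  24  00004022  c1
33  34(7,2)(7,10)                     4  24  00000222  c1
34  34(5,10)                          2  24  00000402  c1
35  34(5,2)                           2  24  00000420  c1
36  V7                                2  32  40200000  c2 t1
37  06(1,7)                           2  48  08400000  c4
38  07(6,1)                           2  48  22044000  c2 q2
39  16(1,14)                          2  48  00008040  c2
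40  16(5,2)                           2  48  00000440  c2
41  25(2,7)(6,7)                      4  48  00000044  c2
42  35(14,14)                         2  48  00008020  c2
43  35(2,14)                          2  48  00004040  c4
44  35(14,2)                          2  48  00000240  c4
45  35(10,6)                          2  48  00040004  c4
46  35(6,10)                          2  48  00000204  c4
47  44(1,3)                           2  48  44200000  c5
48  44(5,7)                           2  48  04400000  c5
49  44(1,7)                           2  48  44200000  c3
50  17(14,14)                         2  96  00008040  c4
51  26(3,1)                           2  96  88000000  c6
52  26(1,7)                           2  96  08400000  c6
53  55(2,14)                          2 192  00000060  c12
```

**Table 2a. Odd parts and their reflective families from Table 1a.**

| odd part | $v$ | $X$; $q,t$ | e | h |
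|---|---|---|---|---|
|3⁻|1|0101022 q1 t1|1–11,13,15,16,20,22,24,25,30|14,17–19,23,26–29,31–33|
|5⁻|2|0000222 t2|1–4,10,16|6,8,9,12–15,17,18,23,24|
|7⁻|3|1030000 q1|1,2,5,7|4,6,9,11,12,14,21|
|11⁻|5|0101022 q1 t2|1,2|3–6|
|13⁻, 5C|6|0000222|1|2–4|
|19⁻, 27⁻, 3⁻17⁺|9|0101022 q1|1|2|
|3⁻5⁺|3|1012220 q1|1–5,7,9,13|6,11,12,15,22|
|3⁺5⁻|4|0220202 t1|1,2,4–6,11|3,8,12,14|
|3⁻7⁺|4|0000422 t1|1–4,10|12,16|
|3⁺7⁻|6|0202222|1,2,4–6|3,11|
|3⁻11⁺|6|0200004|1,2,6|5,8,11|
|3⁻13⁺|7|1210202 q1 t1|1,2,5,6,11||
|3⁺17⁻|16|0202044 t1|1|2|
|3⁻23⁺|12|0202044|1,2||
|5⁺7⁻|9|0101422 q1|1,2|3,4|
|5⁻7⁺|8|0202022 t2|1,2|5,6|
|5⁺11⁻|15|1210202 q1|1|2|
|3⁻5⁺7⁺|12|0240222|1,2||
|3⁺5⁻7⁺|16|2022222 t1|1|2|
|3⁻5⁻7⁻|6|0200224|1,2,4,6|3,5,8,10,11|
|3⁻5⁺11⁺|18|0220442|1|2|
|3⁻5⁻11⁻|10|0020422 t1|1|2–4|
|3⁻5⁻13⁻|12|0220242|1,2||
|3⁻5⁻17⁻|16|0202422 t1|1|2|
|3⁻5⁻19⁻|18|2202044|1,2||
|3⁻7⁻11⁻|15|1012260 q1|1|2|
|3A|2|0002040 t2|1–4,9,13†,15,22†|5,7,10,16–18,24,26,27,31†|
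|3B|2|0200004 t2|1,2,4,5,6†,8†,10,11†,20†,25†|3,14–16,23,24,29,30,33†|
|3A·5⁺|6|2004040|1,2,4,5,7,13†|3,6,9,11,15,22†|
|3B·5⁺|6|0020400|1|2–4,12|
|3A·7⁺|8|0000404 t2|1|2–4|
|3B·7⁺|8|0000440 t2|1,3|2,4|
|3B·11⁺|12|0400008|1,2,6†|5,8†,11†|
|3B·13⁺|14|2400004 t2|1,2,5,6†,11†||
|3B·5⁻7⁻|12|0400044|1,2,6|5,11|
|3A·5⁻13⁻|24|0440404|1|2|
|3A₂|6|0002040 t3|1,3|2,4,13†|
|3B₂|6|0200004|1,2,6†|5,8†,11†|
|3C₂·5⁻ (t3), 3D₂·5⁻, 3⁺5C|12|0220202|1|2|
|9⁻5⁻|6|0000262|1–4|10,13|
|9⁻7⁻|9|1050000 q1|1|2,5|
|9⁻11⁻|15|0301026 q1|1,2|6|
|3⁻5A|6|0020440|1–4|9,12|
|3⁻5B|6|2004000|1,2,5,7|6,11|
|3A·5A|12|0000080|1|3|
|3A·5B|12|4008000|1,2,5†,7†|6,11†|
|3B·5A|12|0040800|1|2–4,12†|
|3⁻5B·7⁺|24|0440044|1|2|
|3⁻25⁻|10|0200044 t1|1,2|6|
|3B·25⁻|20|0400008 t2|1|2,6†|
|7B|12|2060000|1|2,5†,7\*|

**Table 2b. Odd parts and their reflective families from Table 1b.**

| odd part | $v$ | $X$; $q,t,c$ | e | h |
|---|---|---|---|---|
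|1|1|01001020 q1 t2 c1|1–10,12–14,15†,16,17,19–21,24†,25,27,28,30,32,37,39†,42\*,43†,44,47,48,50\*|11,18,22,23,26,29,31,33,35,36,38,40,41,45,46,49,51,52,53\*|
|3⁺|2|00200202 t1 c1|1–9,11,13,14,16,18,22,26,27|12,15,17,19,20,23,25,28,34|
|5⁺|3|10210002 q1 c1|1–7,9,14|8,10,12,16,18,23,27|
|7⁺|4|02002040 t2 c1|1–5,12,15†,17,24†|6,8–10,16|
|11⁺, 3C₂ (t3), 3D₂|6|00200202 c1|1,2|3,4,6|
|13⁺|7|10210002 q1 t2 c1|1,2|3,5|
|17⁺|9|03003060 q1 c1|1,2,4,15†|5|
|3⁻5⁻|2|20202220 t1|1–7,9–13,15,17,24|16,25,27,28|
|3⁺5⁺|6|02020222 c1|1,2,4|3,5,6,14|
|3⁻7⁻|3|10210402 q1|1,2,4–6,11,13,18|3,7,9,14,16,26|
|3⁺7⁺|8|20220002 t1 c1|1,2|3,5|
|3⁻11⁻|5|01203222 q1 t1|1,2,4,5|6,12,15,17|
|3⁻13⁻|6|00022222|2,4|12|
|3⁻17⁻|8|00400404 t1|1,2|4,6|
|3⁻19⁻|9|01203222 q1|2|1,4|
|5⁻7⁻|6|20220202|1,2|4–6|
|5⁻11⁻|10|00022222 t2||2,4|
|3⁻5⁺7⁻|9|21401242 q1|1,2|4–6|
|3⁻5⁻7⁺|8|02222242 t1|1,2,4|5|
|3⁺5⁻7⁻|12|02222224|2|1,4|
|3A·5⁻|4|40004000 t2|1,2,5,7,10|3,4,6,9,12,15,17,24|
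|3B·5⁻|4|00400440 t2|1,2,4,6,11,13|3,5,7,9,15–17,25|
|3A·7⁻|6|00020404|2,4|13,14,18|
|3B·7⁻|6|20400400|1,2,6|3,5,7,9,11|
|3A·11⁻|10|02400444 t2|1,2,4|6|
|3A·13⁻|12|00000444||2,4|
|9⁻|3|01003020 q1 c1|1–5,10,12,15†,17,24†,42\*|6,8,9,16,43\*|
|9⁺|6|02000040 c2|1–4,15†|5,6,8,9,16|
|3G|18|02000040 c4|1,2|3|
|9⁻5⁺|9|30210002 q1 c1|1,2|3,5|
|9⁻7⁺|12|02002080 c1|2|1,4,15†|
|5A|6|20400000 c2|1†,2,3†,5,6,7†,9†|27†|
|5B|6|00020004 c2|1–4,14†|5,8,12,16,18,23†|
|3⁻5C|6|20202220|1,2|4–6|
|3⁺5A|12|00000440 c2|2|1,4|
|3⁺5B|12|04040004 c2|1,2|3–5,14†|
|9⁻5A|18|60400000 c2|1†|2,3†|
|25⁻|10|00002040 t2 c2|1,2|4,15†|
|25⁺|15|03001020 q1 c3|1,2|3|
|7C|12|02002040 c3|1–3|4,15†|

**Table 3. The remaining odd parts.** Only family 1 of Table 1a and families 1, 2 of Table 1b occur here. We write $P\times\{Q,R\}$ for $PQ,\ PR$.

*Table 1a, family 1 is h:*

* 17⁻, 31⁻, 37⁻, 43⁻, 47⁻, 53⁻, 59⁻, 11⁻13⁺, 13⁻17⁺;
* 3⁻×{41⁺, 43⁺, 53⁺, 61⁺, 71⁺, 11⁺13⁺, 5⁻37⁻, 5⁻47⁻, 7⁻29⁻, 11⁻17⁻, 13⁻17⁻, 5⁻7⁺13⁻, 5⁻7⁻19⁺};
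* 3⁻×{5A·7⁺, 5A·11⁺, 5A·13⁺, 5A·19⁺, 5A₂, 5C·11⁻, 5C·13⁻, 25⁻7⁺, 5⁻7B, 5⁺7C, 49⁺};
* 3⁺×{19⁻, 23⁻, 29⁻, 31⁻, 41⁻, 5⁺13⁻, 5⁻17⁺, 7⁻11⁺, 7⁺11⁻, 5B·7⁻, 7B};
* 5⁺×{13⁻, 19⁻, 23⁻, 7A}, 5⁻×{17⁺, 23⁺, 7C}, 7⁻×{11⁺, 19⁺}, 7⁺×{13⁻, 17⁻};
* 3A×{17⁺, 29⁺, 31⁺, 43⁺, 5⁺7⁺, 5⁻17⁻, 7⁻11⁻, 7⁺11⁺, 7⁻13⁻, 7⁺13⁺, 11⁻17⁻, 25⁺, 5B·7⁺, 5⁻7A, 7C};
* 3B×{17⁺, 31⁺, 37⁺, 5⁺11⁺, 5⁺13⁺, 5⁻13⁻, 5⁻19⁻, 5⁻23⁻, 5⁻31⁻, 5⁻7⁻11⁺, 5⁻7⁺11⁻, 5A·7⁺, 5B·7⁺, 5C·7⁻, 5⁻7B, 7C};
* 3A₂·5B, 3B₂×{5⁺, 7⁺, 11⁺, 5⁻7⁻, 5A}, 3B₃, 3C₂×{11⁻, 17⁻, 5⁻7⁺}, 3C₃·5⁻, 3E·5⁻;
* 27⁻5⁺, 9⁺7⁻, 9⁻×{5⁻11⁺, 5A·7⁻, 7B}, 5A·13⁻, 5B·11⁻, 5C·7⁺.

*Table 1a, family 1 is e:*

* 23⁻, 29⁻, 5⁻×{11⁺, 13⁺, 19⁺, 31⁺, 41⁺, 7⁻11⁻, 7⁻13⁻}, 5⁺17⁻, 7⁺11⁻, 7⁻13⁺;
* 3⁻×{19⁺, 29⁺, 31⁺, 37⁺, 47⁺, 73⁺, 97⁺, 5⁻7⁻11⁺, 5⁻7⁺11⁻, 5⁺7⁻11⁻, 5⁻7⁻13⁺, 5⁺7⁻13⁻};
* $3^-p^+r^+$ for $pr=65,77,85,91,95,119,145$;
* $3^-p^-r^-$ for $pr=91,115,119,133,143,145,155,161,205,215,217,265$;
* 3⁻×{5C·7⁻, 5B·11⁺, 25⁺, 5⁻7A, 7C, 49⁻}, 3⁺×{11⁻, 13⁻, 5⁺7⁻, 5⁻11⁺, 5⁺11⁻, 5⁻13⁺, 7A};
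* 3A×{13⁺, 19⁺, 23⁺, 5⁻7⁻, 5⁺11⁺, 5⁻11⁻, 5⁻19⁻, 5⁻23⁻, 5⁻29⁻, 25⁻};
* 3B×{23⁺, 5⁺7⁺, 5⁻11⁻, 7⁻11⁻, 5⁻17⁻, 7⁻19⁻}, 3A₂×{5⁺, 7⁺}, 3A₃, 3C₂·7⁻, 3D₂·7⁻;
* 9⁺5⁻, 9⁻×{13⁻, 19⁻, 5⁺7⁻, 5⁻7⁺, 5C}, 5A·7⁻, 5B·7⁻.

*Table 1b, types of the families (1, 2), where a dash means not reflective:*

* (e, e): 3⁺11⁺, 3⁻5⁻11⁺, 3A·5⁻7⁺.
* (e, h): 19⁺, 3⁺13⁺, 5⁻13⁻, 3⁻5⁺13⁻, 3C₃, 3D₃, 9⁺5⁺, 3⁻5A·7⁻, 3⁻7A.
* (h, h): 23⁺, 5⁺7⁺, 3⁻5⁻13⁺, 3⁻7⁻11⁺, 3B·19⁻, 3A·5⁺7⁻, 3B₂·5⁻, 3B·5C.
* (h, –): 29⁺, 31⁺, 37⁺, 3⁺×{19⁺, 5⁺7⁺, 5⁻11⁻}, 3⁻×{23⁻, 29⁻, 7⁺11⁻}, 3A×{17⁻, 23⁻, 5⁻11⁺, 5C, 5A·7⁻}, 3B×{17⁻, 5⁻11⁺}, 3B₂·7⁻, 3C₂·7⁺, 3F, 9⁺7⁺, 5B·7⁺, 5A₂†, 49⁻.
* (–, h): 3⁻5⁺11⁻, 3⁻5⁻17⁺.
* (e, –): 5⁺11⁺, 5⁻17⁻, 3⁻5⁻19⁺, 3B·5⁺7⁻, 3A₂·5⁻, 9⁻5⁻7⁻, 3⁺25⁻, 3⁺7C, 49⁺, 11C, 5A·11⁺†, 9⁺5A†, 3B·7A†, 13A†, 17A\*.

## 2. The Euler characteristic of the symmetry group

### 2.1. The Gauss–Bonnet formula

We identify $O^+(S)$ with $\Gamma=SO(S)$, and put $G=SO(V)$ and $A=A(\mathcal M)$. The group $A$ contains no reflections, so it acts freely on $\partial\mathcal M$. Hence $\mathcal M/A$ is a surface with boundary, with finitely many interior cone points and punctures. A puncture comes from an isotropic vector orthogonal to no root. The orbifold Euler characteristic $\chi=\chi(A)$ satisfies
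$$2\pi\chi=\sum(\pi-\theta)-\operatorname{area}(\mathcal M/A),\tag{2.1}$$
where $\theta\in\{\pi/2,\pi/3,\pi/4,\pi/6,0\}$ runs over the angles of $\mathcal M/A$.

**Lemma 2.1.** *The lattice $S$ is reflective if and only if $\chi\ge0$, and of elliptic type if and only if $\chi>0$. If $\chi=0$, the type is parabolic when there is a puncture and hyperbolic otherwise.*

*Proof.* The group $A$ is virtually a free group or a hyperbolic surface group. It is finite if $\chi>0$ and virtually $\mathbb Z$ if $\chi=0$. If $\chi<0$ it contains a non-abelian free group. Then no non-zero vector has a finite orbit, because stabilizers of vectors in $O(1,2)$ are virtually solvable.

If $\chi=0$, take an orientation-preserving $g\in A$ of infinite order. Its fixed vectors form a rational line, and these are all the vectors with finite orbit. The line is isotropic if $g$ is parabolic, that is, if there is a puncture. Otherwise it is negative. ∎

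### 2.2. Summation over a genus

Let $\mathcal G$ be the set of lattices in $V$ that belong to the genus of $S$. It is the restricted product of the sets $\mathcal G_p$ of lattices in $V_p$ isometric to $S_p$. The classes of the genus are the $G$-orbits on $\mathcal G$.

A *frame* is an ordered triple of orthogonal lines spanning the space. Its *type* is the triple $\varphi$ of their square classes. Let $m_p(\varphi)$ be the number of lattices in $\mathcal G_p$ that are invariant under the three reflections of a fixed frame of type $\varphi$. It is zero if $V_p$ has no such frame.

The rational types with positive first line are $(yz,-xz,-xy)$, where $x,y,z$ are positive integers and $xyz$ is square-free. Put
$$T=\sum_{x,y,z}\ \prod_p m_p(yz,-xz,-xy).$$
Let $k_n$ be the number of vertices with angle $\pi/n$ on the surfaces $\mathcal M/A$, summed over the classes of the genus. Put $q=k_4$, $t=k_6+2k_3$ and $c=k_\infty$.

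Let $v_p$ be the $p$-mass of $S$ in the sense of [CS2], divided by the $p$-mass of $U\oplus\langle-2\rangle$. Put $w=2v_2$ and $v=\prod_{p>2}v_p$.

**Proposition 2.2.** *The sum of $24\chi$ over the classes of the genus is*
$$E=3T+3q+4t+12c-wv.\tag{2.2}$$

*Proof.* The lattice $U\oplus\langle-2\rangle$ is alone in its genus, and its group $PGL_2(\mathbb Z)$ has covolume $\pi/6$. By Siegel's formula [S], the total covolumes of two genera of the same signature are proportional to the products of their $p$-masses. So the total area in (2.1) is $\pi wv/12$.

Let $H\subset G$ be a finite group with centralizer $Z$. Consider pairs consisting of a lattice of $\mathcal G$ and an embedding of $H$ into its group that is $G$-conjugate to the inclusion. The $G$-orbits of such pairs correspond to
$$Z\backslash\mathcal G^H,\qquad\text{where }\ \mathcal G^H=\prod_p\mathcal G_p^H.\tag{2.3}$$

Take for $H$ the four-group of a frame. Then $Z=H$ acts trivially. By Witt's theorem, the $G$-orbit of a frame is determined by its type. By the Hasse–Minkowski theorem, a type occurs in $V$ if it occurs in every completion. So $T$ counts the orbits of frames of the classes, with positive first line, whose reflections preserve the lattice.

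A vertex with angle $\pi/2$ or $\pi/6$ has one orbit of pairs of perpendicular mirrors, and its two orderings are inequivalent. A vertex with angle $\pi/4$ has two such orbits, and in each the orderings are equivalent. Thus $T=2(k_2+k_4+k_6)$, and
$$\sum(\pi-\theta)=\tfrac\pi4T+\tfrac\pi4q+\tfrac\pi3t+\pi c .$$
Now (2.1) gives (2.2). ∎

## 3. Local calculations

### 3.1. Masses

The formulas of [CS2] give the following values. For odd $p$,
$$v_p=\tfrac12p^{k-1}(p+\varepsilon)\ \text{ for }(p^k)^\varepsilon,\qquad v_p=\tfrac14p^{i+j-2}(p^2-1)\ \text{ for shape }(i,j),\ i,j\ge1.$$
For $U_0,V_0,U_1$ we have $w=3,1,2$, and $V_1$ is similar to $U_1$. For $k\ge2$ we have $w(U_k)=3\cdot2^{k-2}$ and $w(V_k)=2^{k-2}$. Finally,
$$w(L_{ij})=3\cdot2^{\,f(i)+\max(j,3)-4}.$$
Here $f(1)=2$, and $f(i)=\max(i,3)$ for $i\ge2$. Also $f(0)=1$ or $2$ according as $n_3\equiv1$ or $3 \pmod 4$, where $L_{01}$ is always written with $n_3=1$.

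### 3.2. Frames

**Lemma 3.1.** *Let a $p$-adic lattice $L$ be invariant under the reflections of a frame, and let $e_1,e_2,e_3$ generate its intersections with the three lines. For odd $p$ these vectors generate $L$. For $p=2$, the lattice is generated by them and one of the six sets*
$$\emptyset,\qquad\{\tfrac12(e_k+e_l)\}\ (k<l),\qquad\{\tfrac12(e_1+e_2+e_3)\},\qquad\{\tfrac12(e_1+e_2),\tfrac12(e_2+e_3)\}.$$
*All these lattices are invariant.*

*Proof.* Twice each component of a vector of $L$ lies in $L$. So $L/\langle e_1,e_2,e_3\rangle$ is a subgroup of $(\frac12\mathbb Z_p/\mathbb Z_p)^3$ with no non-zero element on a coordinate axis. The converse is clear. ∎

For odd $p$, the uniqueness of Jordan components now gives $m_p$.

* If $S_p$ is unimodular, then $m_p=1$ when all entries of $\varphi$ are units, and $m_p=0$ otherwise.
* For $(p^k)^\varepsilon$, it is the number of unit entries $n$ of $\varphi$ such that $\left(\frac{-n}p\right)=\varepsilon$ and the other two entries have valuation congruent to $k$ modulo 2.
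* For $i,j\ge1$, it is the number of permutations that take $\varphi$ to $(n_1,n_2,n_3)$.

In particular only $xyz\in\{d,2d\}$ contributes to $T$, where $d$ is the product of the odd primes at which the classes of $S_p$ are not all units.

Up to order there are fifteen 2-adic types. The anisotropic ones are
$$(1,1,1),\ (1,5,5),\ (1,2,2),\ (1,10,10),\ (3,2,6),\ (3,10,14),\ (5,6,14),$$
and the isotropic ones are
$$(1,3,3),\ (1,7,7),\ (3,5,7),\ (1,6,6),\ (1,14,14),\ (5,2,10),\ (7,2,14),\ (7,6,10).$$
The vector $m$ of Table 1 lists $m_2$ in this order. The vector $X$ of Table 2 lists the sums of $\prod_{p>2}m_p$ over the triples $(x,y,z)$ of each 2-adic type. Therefore
$$T=m\cdot X .$$

To find $m_2$, one takes Jordan decompositions of the six lattices of Lemma 3.1. Let $a_l=e_l^2$, ordered by valuation. Adjoining $\frac12(e_1+e_2)$ to $\langle a_1,a_2\rangle$ gives a multiple of an even unimodular plane if $a_2/a_1\equiv3\pmod 4$. Otherwise it gives
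$$\Big\langle \frac{a_1+a_2}4,\ \frac{a_1a_2}{a_1+a_2}\Big\rangle.$$
The fifth lattice is split in the same way, and the sixth is dual to a lattice of the fifth kind.

For example, let $i,j\ge3$. Then each of the six kinds gives $L_{ij}$ exactly once. Two of the six frames have type $(n_1,n_2,n_3)$, two have type $(\omega n_1,\omega n_2,n_3)$, and two have type $(n_1,\omega'n_2,\omega'n_3)$. Here $\omega=1+a_2/4a_1$ and $\omega'=1+a_3/4a_2$, where $L_{ij}=\langle a_1,a_2,a_3\rangle$.

### 3.3. The angles π/4, π/3 and π/6

The numbers $q,t,c$ are products of local factors. Table 1 gives the factor at 2, and Table 2 gives the product of the odd factors.

*The angle $\pi/4$.* Such a vertex gives a dihedral group $H$ of order 8 acting on $V=\langle b,b\rangle\oplus\langle1\rangle$. Its roots have classes $b$ and $2b$, so we may take $b$ odd and square-free. The centralizer lies in $H$. By (2.3), $q=\sum_b|\mathcal G^H|$.

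For odd $p$, an invariant lattice is the sum of a multiple of $\langle b,b\rangle$ and a lattice on the axis. This determines $b$. The factor $q_p$ is 1 if $S_p$ is unimodular or is $(p^k)^\varepsilon$ with $\varepsilon=\left(\frac{-1}p\right)$, and is 0 otherwise.

For $p=2$, the invariant lattices are $\langle2^sb,2^sb,4^r\rangle$ and their extensions by $\frac12(e_1+e_2+e_3)$. This gives $q_2=1$ for $U_0,U_2,V_0,V_2$. For $L_{0j}$ with $n_3\equiv1\pmod4$ it gives $q_2=1$ if $j\le3$ and $q_2=2$ if $j\ge4$. In all other cases $q_2=0$.

*The angles $\pi/3$ and $\pi/6$.* Let $H$ be dihedral of order 6, acting on $V=\langle b,3b\rangle\oplus\langle3\rangle$ with roots of class $b$. Its centralizer has order 2. It fixes exactly the *split* lattices, which are sums of a lattice in the plane and a lattice on the axis. By (2.3), a vertex with angle $\pi/6$ accounts for two split lattices, and a vertex with angle $\pi/3$ for two non-split ones.

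For $p\ne3$ every invariant lattice is split, with a hexagonal lattice in the plane. This determines $b$ up to a factor 3. For $p\ge5$, the factor $t_p$ is 1 if $S_p$ is unimodular or is $(p^k)^\varepsilon$ with $\varepsilon=\left(\frac{-3}p\right)$. For $p=2$ it is 1 for the lattices $V_k$. Otherwise it is 0.

For $p=3$, the non-split lattices are the two index-three gluings of a root lattice in the plane with a lattice on the axis. Diagonalizing them and the split lattices gives:

* $t_3=1$ for $3^\pm$;
* $t_3=2$ for a unimodular lattice and for $3A,3B$;
* $t_3=3$ for $3A_j,3C_j$ with $j\ge2$;
* $t_3=0$ in all other cases.

### 3.4. Vertices at infinity

If $V$ is anisotropic, then $c=0$. Otherwise $V$ has a basis $r,e,f$ with $r^2=-1$, $(e,f)=1$ and all other products zero. The group $G$ acts simply transitively on pairs consisting of a non-zero isotropic vector and a non-isotropic line orthogonal to it. Each vertex at infinity has two sides. Hence $2c$ is the number of lattices in $\mathcal G$ that contain $e$ primitively and are invariant under the reflection in $r$.

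Locally these lattices are
$$\mathbb Z_p\,p^ar\oplus M,\qquad M=\langle e,\ p^nf+\mu e\rangle,\quad \mu\in\mathbb Q_p/\mathbb Z_p,\tag{3.1}$$
and, for $p=2$, their extensions by $\frac12(2^ar+z)$ with $0\neq z\in M/2M$. So $c=\prod c_p$, where $c_p$ is the number of these lattices isometric to $S_p$, halved for $p=2$. This finite count gives the values $c_2$ in Table 1b.

For odd $p$, if $\mu$ has order $p^s$, then the Jordan scales of $M$ differ by $p^{2s}$. Each admissible value of $a$ therefore contributes 1 if $s=0$, and $\frac12p^{s-1}(p-1)$ if $s>0$. In particular:

* $c_p=1$ for unimodular lattices and for $p^+$;
* $c_p=(p+\varepsilon)/2$ for $(p^2)^\varepsilon$;
* $c_p=(p-1)/2$ for isotropic lattices of shape $(1,1)$ or $(1,2)$;
* $c_3=3,3,2,4$ for $3C_3,3D_3,3F,3G$ respectively.

**Example.** The lattice $\langle192,-1,-6\rangle$ has odd part $3^-$ and belongs to family 23 of Table 1a. The triples $(x,y,z)$ allowed at odd primes are $(3,1,1)$, $(6,1,1)$, $(2,1,3)$, $(2,3,1)$, $(1,2,3)$ and $(1,3,2)$. So $X=0101022$, $T=8$ and $E=24-24=0$. The lattice has hyperbolic type. One finds $\rho=(1,12,4)$, with $\rho^2=-48$.

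### 3.5. Absence of punctures

**Lemma 3.2.** *In the genera marked h, every isotropic vector is orthogonal to a root.*

*Proof.* The non-isotropic lines in $e^\perp$ are spanned by the vectors $r+\lambda e$. The set of $\lambda\in\mathbb Q_p$ for which the reflection preserves $S_p$ is open, and it contains $\mathbb Z_p$ for almost all $p$. By the Chinese remainder theorem it suffices to find a root orthogonal to $e$ in each $S_p$.

Let $S_p=\langle a_1,a_2,a_3\rangle$ and $e=\sum x_le_l$. Two of the terms $a_lx_l^2$ have the same valuation. Let the valuation of the remaining term, with index $l$, be larger by $g\ge0$. Take $k\ne l$, and let $\delta$ be the distance between the valuations of $a_k$ and $a_l$. The vector
$$e_l-\frac{a_lx_l}{a_kx_k}\,e_k$$
is orthogonal to $e$. Its reflection preserves $S_p$ if $g\ge\max(\delta,1)$. For $p=2$ it also does so if $g=\delta-2\ge1$.

For odd $p$ this covers every case that occurs, unless $g=0$. The value $g=0$ is impossible for the shapes $(1,j)$ and for $3F,3G$. For unimodular lattices and for $(p^2)^\varepsilon$, the displayed vector with $l=1$, $k=2$ is then a root.

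For $p=2$ we have $g\ge1$ and $g\equiv\delta\pmod2$. Moreover $g=1$ if $n_l\in\{1,5\}$, $g=2$ if $n_l=3$, and $g\ge3$ if $n_l=7$. Thus the criterion applies to every diagonal lattice of Table 1b, except $L_{05}$ and $L_{07}$ with $n_3\equiv1\pmod 4$. For these, and for $V_k$, the rotation group of the anisotropic binary summand preserves the lattice. It is transitive on the isotropic lines of $V_2$, so it suffices that $c_2>0$.

There remain the lattices $U_k$ with $1\le k\le5$, since $U_0$ has the same group as a lattice of type $U_2$. Let $e=(x,y,z)$ with $2xy+2^kz^2=0$. The vectors $(2^{k-1}s,0,1)$ and $(0,2^{k-1}s,1)$ with $s\in\mathbb Z_2$ are roots. One of them is orthogonal to $e$, unless $k=5$ and both $x/4z$ and $y/4z$ are units. In that case $(x,-y,0)$ is proportional to a root. ∎

## 4. Genera with two classes

### 4.1. General results

By Eichler's theorem, the classes in our genus are its spinor genera [C, Ch. 11]. Let $\Theta_p$ be the group of spinor norms of $SO(S_p)$. The classes form a torsor under an elementary abelian 2-group of order $h$. Its non-trivial characters correspond to the real quadratic fields $\mathbb Q(\sqrt D)$, with $D$ square-free, for which every $\Theta_p$ consists of local norms. All classes have the same covolume, by strong approximation.

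The groups $\Theta_p$ are given in [CS1, Ch. 15, §9]. For odd $p$, the group $\Theta_p$ is generated by the $n_l$, together with all units if two scales coincide. For the families of Table 1, the group $\Theta_2$ is generated by the entries of the types with $m_2\ne0$. Every genus met in Sect. 5 has $h\le2$.

**Lemma 4.1.** *Let $h=2$, and let $T=T_1+T_2$ be the division of the frames between the two classes. Then*
$$24\chi_i=3T_i+\tfrac12(12c-wv).\tag{4.1}$$
*If some prime $p\equiv\pm3\pmod8$ divides $D$, then $T_1=T_2$.*

*Proof.* Suppose $q\ne0$. Then every odd $\Theta_p$ contains the units, which forces $D=2$. But then $5\in\Theta_2$ is not a local norm. Suppose $t\ne0$. Then $\mathbb Q(\sqrt D)$ is unramified outside 3, which is impossible for a real field. So $q=t=0$.

Take a ramified prime $p$ and a unit $u$ that is not a local norm. The map $e\mapsto ue$, $f\mapsto u^{-1}f$ has spinor norm $u$. It permutes the lattices counted in Sect. 3.4 and changes their class. Thus the vertices at infinity are divided equally, and (4.1) follows.

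If an odd prime $p$ divides $D$, every frame has two lines of the same $p$-adic class $n$, and $n$ is a local norm. The involution interchanging them permutes the invariant lattices and has spinor norm $2n$. It changes the class when $\left(\frac2p\right)=-1$. ∎

We also use a simple remark. If a passage $S\to S'$ with $O(S)\subset O(S')$ halves both $w$ and $h$, then the covolumes are equal, and so $O(S)=O(S')$.

For $D=2$ this applies to the families $15\to4$, $24\to12$ and $39\to30$ of Table 1b. For $D=7$ it applies to $5\to2$ of Table 1a. The passage $39\to30$ is $\langle a_1,a_2,a_3\rangle\to\langle a_1,4a_2,a_3\rangle$. This sublattice is invariant, because the other index-two sublattice of that shape containing $e_3$ has a different class $n_1$. The other passages are fillings (Sect. 5) of the lattice or of its dual.

### 4.2. The exceptional genera

For the remaining two-class genera met in Sect. 5, the value (4.1) is negative even for $T_i=T$, except in the following cases.

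**The case $D=2$.** Here $S_2=L_{ij}(n_1,14)$ with $j\ge5$. Every frame of $S_2$ contains a root
$$\alpha=e_3+2^{i+j-1}xe_1+2^{j-1}ye_2 .$$
For $i\ge3$, the number $y$ is odd for exactly the last two of the six frames described in Sect. 3.2.

Write $\alpha^2=\lambda^2e_3^2$ with $\lambda\equiv1\pmod4$. The product of the reflections in $e_3$ and $e_3+\alpha/\lambda$ carries $e_3$ to $\alpha/\lambda$. Its spinor norm is $2(1+1/\lambda)$. This is a norm from $\mathbb Q_2(\sqrt2)$ if and only if
$$\lambda^2\equiv1\text{ or }25\pmod{32}.\tag{4.2}$$

For odd part 1, the line corresponding to $\alpha$ has rational class $-2$. Such lines form one $G$-orbit, and the spinor norms of their local stabilizers are norms from $\mathbb Q(\sqrt2)$. So (4.2) decides the class to which a frame belongs. For odd part $9^-$, the class is determined by that of the 3-filling. We obtain:

| odd part | $S_2$ | $(T_1,T_2)$ | $(\chi_1,\chi_2)$ |
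|---|---|---|---|
|1|family 42|(12, 0)|(1, −1/2)|
|1|family 43|(8, 4)|(1, 1/2)|
|1|family 50|(16, 0)|(1, −1)|
|1|family 53|(8, 4)|(0, −1/2)|
|1|$L_{36}(1,14)$, $L_{36}(7,14)$|(8, 4)|(−1/2, −1)|
|9⁻|family 42|(28, 0)|(1, −5/2)|
|9⁻|family 43|(16, 4)|(0, −3/2)|

For family 53, the class of hyperbolic type is $\langle1,-32,-1024\rangle$. For $9^-$ and family 43, it is the class whose 3-filling is $\langle1,-8,-256\rangle$. Both statements are up to duality.

For odd part $7^+$ and family 43, a reflective class would need all 24 frames. But (4.2) shows that the lattices invariant under a single frame of type $(7,2,14)$ lie in both classes. So neither class is reflective.

**The case $D=7$, with odd part $7B$.** Family 2 has $\chi=0$ and only right angles. For a subgroup of index $k$, each vertex has at most $k$ vertices over it. By (2.1), the subgroup has $\chi\ge0$ only if each has exactly $k$. Family 11 has no frames of type $(1,2,2)$, so it is not reflective.

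For family 7 we have $T=12+24$. The 24 frames of type $(1,2,2)$ are divided equally, since each such frame of family 2 preserves all four lattices of family 7 lying over it. The other 12 come from $(x,y,z)=(7,1,1)$. The corresponding lattices are related by two kinds of maps:

* transpositions of lines over $\mathbb Q_2$ and $\mathbb Q_7$, with spinor norms 2 and 42;
* the reflection of $\langle1,1,16\rangle$ in $2e_1+e_3$, which interchanges the two gluings and has spinor norm 5.

All these are local norms, so the 12 frames lie in one class. Hence $(T_1,T_2)=(24,12)$ and $(\chi_1,\chi_2)=(0,-3/2)$. The class of hyperbolic type is the one having a frame with $(x,y,z)=(7,1,1)$.

**The case $D=17$, with odd part $17A$.** The sublattices of this kind in $\langle17,-1,-1\rangle$ are cut out by a congruence $(\,\cdot\,,r)\equiv0\pmod{17}$. Here $r=(r_0,r_1,r_2)$, and
$$\zeta=(r_1+4r_2)/(r_1-4r_2)$$
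is a non-zero square modulo 17. A rotation of the unimodular plane with spinor norm $u$ multiplies $\zeta$ by $u^2$. So the class is decided by whether $\zeta$ is a fourth power. Since 2 splits in $\mathbb Q(\sqrt{17})$, the same test applies to families 1 and 2.

The triples $(17,1,1)$, $(1,1,17)$ and $(1,17,1)$ are realized by frames containing the root $(0,0,1)$, for which $\zeta=-1$. They give all the frames of family 1. For that family $(T_1,T_2)=(12,0)$ and $(\chi_1,\chi_2)=(1/2,-1)$.

For family 2 these frames give $T_1\ge6$. The root $(4,15,7)$ has $\zeta=15$, which is not a fourth power. It is orthogonal to the roots $(13,51,17)$ and $(24,85,51)$, so $T_2\ge8$. As $T=24$, both values in (4.1) are negative.

## 5. Classification of the lattices of hyperbolic type: proofs

The *$p$-filling* of a lattice is obtained by dividing the form on its $p$-adic Jordan component of largest scale by $p^2$. This is a canonical overlattice, and repeated fillings lead to an elementary lattice ([N1, Proposition 2.2.2]; the name is from [A]). We use two results of Nikulin.

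**(a)** *If $S$ and $S'$ lie in the same rational space, $O(S)\subset O(S')$ and $S$ is reflective, then $S'$ is reflective* [N1, Sects. 1.4 and 2.1].

**(b)** *Call a lattice of square-free determinant main if it is even whenever its determinant is even. In rank three there are exactly 122 main lattices of elliptic type, 66 of hyperbolic type, and none of parabolic type* ([N1, Basic Theorem 2.3.2.1], [N3, Basic Theorem 7.1]).

Call family 1 of Table 1a and families 1, 2 of Table 1b *maximal*. Every lattice can be moved into a maximal family without changing its odd part and without decreasing its group. One uses 2-fillings, duality and the passage to the even sublattice [N1, Sect. 2.2].

For each genus below, the values of $\chi$ are given by (2.2) if $h=1$, and by Sect. 4 if $h=2$.

*Step 1. Elementary odd parts.* Consider the entries of Tables 2 and 3 with a maximal family and an odd part made only of symbols $p^\pm$. Formula (2.2) gives $E>0$ for 122 of them and $E=0$ for the other 66. By (b), they account for all the reflective main lattices.

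*Step 2. Arbitrary odd parts.* We keep a maximal family at 2. By (a), every non-elementary reflective odd part is reached from a smaller reflective one by undoing one filling, up to duality. At a given prime this can be done in finitely many ways.

At a prime where the lattice is unimodular, undoing a filling introduces $(p^2)^\varepsilon$. By Sect. 3, this has three effects:

* the area is multiplied by $p(p+\varepsilon)/2$;
* the contribution of the finite vertices to (2.1) is multiplied by at most 3;
* the contribution of the vertices at infinity is multiplied by $(p+\varepsilon)/2$.

Before this step, the ratio of $\sum(\pi-\theta)$ to the area is at most 25, since $\chi\le1$ and the area is at least $\pi/12$. For isotropic lattices the area is at least $\pi/6$, and the ratio is at most 13. After the step the ratio must be at least 1. Hence $p\le13$.

Thus each odd part has an explicit finite set of successors. We evaluate $\chi$ for them, discard those for which every class has $\chi<0$, and repeat. The process ends with exactly the odd parts in Tables 2 and 3: every successor of a listed odd part is either listed or has $\chi<0$ for all maximal families.

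*Step 3. The prime 2.* Fix one of these odd parts. We start from the elementary lattices $U_0,V_0,U_1,L_{01}$ that are compatible with it, and undo 2-fillings of lattices and of their duals. By (a), we may stop whenever $\chi<0$. The odd data are now fixed, so each evaluation of (2.2) needs only the scalar product $m\cdot X$ and the four other terms.

The process ends within the following range:

* $U_k$ and $V_k$ with $k\le9$;
* the shapes $(0,j)$ and $(1,j)$ with $j\le9$;
* the shapes $(2,j)$ with $j\le8$, and $(4,j)$ with $j\le6$;
* the shapes $(3,j)$ and $(5,j)$ with $j\le7$.

The 2-adic lattices for which some class has $\chi\ge0$ are those of Table 1. The pairs with $\chi>0$ are marked e in Tables 2 and 3, and those with $\chi=0$ are marked h. The discarded genera are not printed. They are the successors of listed genera that are not themselves listed.

*Step 4. Conclusion.* By Lemmas 2.1 and 3.2, every lattice with $\chi=0$ has hyperbolic type. This proves Theorem 1.2 and the list in Basic Theorem 1.1.

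An entry of the tables contributes $N$ times the number of lattices represented by its odd part, doubled if it is marked †. The totals are:

| | Table 2a | Table 2b | Table 3, anisotropic at 2 | Table 3, isotropic at 2 | total |
|---|---|---|---|---|---|
| h | 2043 | 2310 | 1560 | 1486 | **7399** |
| e | 2768 | 3527 | 1596 | 704 | 8595 |

The entries h that are isotropic at every prime contribute 1456. This proves Basic Theorem 1.1. Corollary 1.3 is read from the tables. Its four prime powers are attained by family 53 of Table 1b and by the odd parts $3B_3$, $5A_2$ and $49^-$. ∎

**Remark.** The tables agree with two independent computations that were not used in the proof. The 8595 elliptic lattices, with 107 genera containing two of them, match the counts Allcock obtained by a different method [A]. The 21 entries h with family 2 and elementary odd part match the 21 non-main lattices of [N3, Theorem 7.2].
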